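\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\met}{\mathsf g}
\newcommand{\geo}{\mathsf c}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\EG}{\boldsymbol\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}
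\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Eigenfunctions concentrating on a surface]{Eigenfunctions of flat bundles concentrating on a totally geodesic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Laplacian on flat unitary bundles over a compact negatively curved manifold. Over a hyperbolic surface, its high-energy eigenfunctions are known to charge every open set, uniformly with respect to the bundle. We show that this fails in dimension three, in variable curvature. We construct a fixed $C^\infty$ metric of negative curvature, and bundles of polynomially growing rank, with exact eigenfunctions whose whole mass concentrates on a totally geodesic surface. Their semiclassical measures have neither full support nor a Liouville component.
\end{abstract}

\maketitle

\section{Motivations}

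On a compact manifold $M$ of negative curvature, almost every geodesic is equidistributed. The Quantum Unique Ergodicity conjecture of Rudnick and Sarnak \cite{RS} predicts that all the eigenfunctions of the Laplacian become equidistributed at high energy. It was proved by Lindenstrauss \cite{Li} for Hecke eigenfunctions on compact arithmetic surfaces. In the absence of arithmetic, most of the work has gone into a weaker question: how small can a set be, if a sequence of eigenfunctions concentrates on it? We refer to \cite{No} for a recent survey.

The question makes sense for vector-valued waves as well. Write $M=\Gamma\backslash\widetilde M$ and let $\rho:\Gamma\to U(d)$ be a representation. The sections of the associated flat bundle are the functions $u:\widetilde M\to\C^d$ such that $u(\gamma x)=\rho(\gamma)u(x)$. The Laplacian acts on them componentwise, and $|u|^2$ is a function on $M$. Locally this operator is a sum of $d$ copies of the scalar Laplacian, so the underlying classical dynamics is still the geodesic flow.

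Consider representations $\rho_n$, of arbitrary finite dimensions, and sections $u_n$ with
$$
-\Delta u_n=\lambda_n^2u_n,\qquad \|u_n\|_{L^2(M)}=1,\qquad \lambda_n\to\infty .
$$
A scalar observable $a\in C_c^\infty(T^*M)$ is quantized in flat local trivializations. The limit points of the distributions $a\mapsto\la\Op_{1/\lambda_n}(a)u_n,u_n\ra$ are the \emph{semiclassical measures} of the sequence. Since the transition matrices are constant and unitary, the remainders in the symbolic calculus do not depend on $\rho_n$ (see \cite{FGW}), and the usual argument gives the following.

\begin{prop}\label{p:inv}
A semiclassical measure is a probability measure on $S^*M$, invariant under the geodesic flow. Its projection to $M$ is a weak limit of the measures $|u_n|^2\,d\mathrm{vol}$.
\end{prop}

Quantum ergodicity has been established for natural families of flat bundles of growing rank by Ma--Ma \cite{MM} and Ceki\'c--Lefeuvre \cite{CL}, and an arithmetic unique ergodicity theorem by Ma \cite{Ma}.

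For individual scalar eigenfunctions, two kinds of restrictions are known. The first bears on the entropy of semiclassical measures \cite{An,AN,AKN,Ri}, and will be recalled in the next section. The second bears on their support.

\begin{thm}[\cite{DJ,DJN,FGW}]\label{t:DJ}
Let $M$ be a compact connected oriented surface of negative curvature, and $\Omega\subset M$ a nonempty open set. There exists $c>0$ such that all scalar eigenfunctions satisfy $\|u\|_{L^2(\Omega)}\geq c\,\|u\|_{L^2(M)}$. If $M$ is hyperbolic, the same holds at high energy for all flat unitary bundles, uniformly with respect to the bundle.
\end{thm}

The scalar statement is due to Dyatlov--Jin in constant curvature, and to Dyatlov--Jin--Nonnenmacher in general. The uniformity in the bundle was obtained by Fu--Gong--Wang, by carrying the scalar proof over to this setting.

In higher dimension, Athreya--Dyatlov--Miller \cite{ADM} and Kim--Miller \cite{KM} treated complex and real hyperbolic manifolds. They showed that the support of a semiclassical measure contains $S^*N$, for some compact immersed totally geodesic submanifold $N$. The sets $S^*N$ thus appear as the obstacle to full support. There is a reason to think that they cannot carry all the mass, pointed out in \cite{ADM}: the submanifold $T^*N$ is symplectic, so the uncertainty principle acts in the transverse directions. By contrast, the subtori on which Kelmer \cite{Ke} concentrates eigenstates of quantized torus automorphisms are coisotropic. Eswarathasan--Silberman \cite{ES} did place a positive fraction of the mass on $S^*N$, but for quasimodes of logarithmic width. In variable curvature and dimension at least three, the problem of the support has remained open.

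\section{Main result}

For an invariant probability measure $\mu$, let $\chi^+(\mu)$ be the average of the sum of its positive Lyapunov exponents. Anantharaman, Koch and Nonnenmacher \cite{AKN} proved that the Kolmogorov--Sinai entropy of a scalar semiclassical measure satisfies
$$
h_{KS}(\mu)\geq\chi^+(\mu)-\frac{\dim M-1}2\,\lambda_{\max},
$$
where $\lambda_{\max}$ is the largest expansion rate of the flow. They conjectured that $h_{KS}(\mu)\geq\frac12\chi^+(\mu)$.

Let us test these bounds on a totally geodesic hyperbolic surface $N$ in a three-manifold. Suppose that the planes normal to $N$ have curvature $-\eps^2$. The invariant measures on $S^*N$ have $\chi^+=1+\eps$, and their entropies fill $[0,1]$. For $\eps=1$, concentration on $N$ is a borderline case of the inequalities. For small $\eps$, even the conjectured bound leaves ample room for it. Our result is that it then actually occurs.

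\begin{thm}\label{t:main}
Let $(M,\met_0)$ be a closed orientable hyperbolic three-manifold, containing a closed, connected, embedded, orientable, totally geodesic surface $N$. Let $K>0$. There exists a $C^\infty$ metric $\met$ on $M$, of negative sectional curvature and arbitrarily $C^1$-close to $\met_0$, for which $N$ is totally geodesic and the following holds.

For every large integer $n$ there are a representation $\rho_n:\pi_1(M)\to U(d_n)$ with $d_n\leq n^8$, and a section $u_n$ of the associated flat bundle, such that
$$
-\Delta_\met u_n=\lambda_n^2u_n,\qquad \|u_n\|_{L^2(M)}=1,\qquad|\lambda_n-n|\leq n^{-K},
$$
and:
\begin{enumerate}
\item every semiclassical measure of $(u_n)$ is carried by $S^*N$;
\item there is a closed set $Z$, the union of a thin collar of $N$ and of one geodesic segment, such that $\|u_n\|_{L^2(\Omega)}=O(\lambda_n^{-K})$ for every open set $\Omega$ with $\overline\Omega\cap Z=\emptyset$.
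\end{enumerate}
\end{thm}

Examples of pairs $(M,N)$ are obtained by doubling a compact orientable hyperbolic manifold with geodesic boundary. By (1), the limit measures are singular with respect to the Liouville measure, and live on a submanifold of codimension two of $S^*M$. By (2), the uniform statement in Theorem~\ref{t:DJ} has no analogue for general negatively curved three-manifolds, even if one allows the loss of a fixed power of the eigenvalue.

We should say plainly what is not proved. The bundles vary with $n$, and the construction says nothing about the trivial one. The scalar problems, namely Quantum Unique Ergodicity and full support, are not settled here, and the theorem is compatible with the entropy conjecture of \cite{AKN}. The theorem does show that a proof of full support for all negatively curved three-manifolds, or of the existence of a Liouville component, or even of the impossibility of total concentration on a surface, must distinguish the scalar Laplacian from its unitary twists. The proof of \cite{DJ} does not make this distinction.

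Several ingredients come from elsewhere. Scarred states built from a wave which spreads out and later refocuses go back to Faure--Nonnenmacher--De Bi\`evre \cite{FND}. The idea of joining two expanding waves along their far ends was used on graphs by Ganguly--Srivastava \cite{GS}. We make the junction by a unitary version of the bending deformation \cite{JM}, with the piece of linear algebra known in quantum information as Uhlmann's theorem \cite{Uh}. Lattice sums are compared to integrals by the mixing argument of Margulis, as in \cite{EM}. The passage from quasimodes to eigenfunctions follows Hassell's method \cite{Ha}.

\section{Proof of the theorem}

We first describe the mechanism. In \S\ref{s:metric} we weaken the curvature in the direction normal to $N$, and find a geodesic which leaves one lift of $N$ and approaches another, almost tangentially at both ends. A Gaussian beam of frequency $\lambda$ along this geodesic then stays near $N$ for a large multiple of $\log\lambda$ before it is reflected (\S\ref{s:barrier}). This is long enough for the geodesic flow of $N$ to equidistribute it, down to scales below the wavelength. The same happens to the complex conjugate beam. A suitable flat bundle over $N$ can therefore turn the first beam into the second, so that $N$ sends the wave back along its own path. This is Proposition~\ref{p:mirror}, proved in \S\ref{s:mirror}; it uses a way of cutting $N$ which is prepared in \S\ref{s:cut}. A beam trapped between two such mirrors is a very accurate quasimode (\S\ref{s:quasi}), from which we obtain eigenfunctions in \S\ref{s:eigen}.

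\subsubsection*{Conventions}
We fix a number $A\geq7$, large in terms of $K$ and of the hyperbolic surface $N$. For a large parameter $\lambda$, we put
\begin{equation}\label{e:param}
\eps=\frac1{120A},\qquad R=A\log\lambda,\qquad L=30R=\frac{\log\lambda}{4\eps},\qquad \tau_0=\lambda+\lambda^{3/4}.
\end{equation}
The constants implied in $O(\cdot)$ and $\lesssim$ may depend on everything except $\lambda$. On the other hand, the positive \emph{exponents} $C$ and $\kappa$, which may change from line to line, depend only on $N$. A quantity is \emph{negligible} if it is $O(\lambda^{-\infty})$. It is \emph{small} if it is
$$
O(\lambda^C\e^{-\kappa R})=O(\lambda^{C-\kappa A}).
$$
Smallness is preserved by square roots and by multiplication by $\lambda^C$. Powers of $R$ will be absorbed in $\lambda^C$.

If $v$ solves $(\Delta+\lambda^2)v=0$ and takes values in a Hilbert space, interior elliptic estimates on balls of radius $1/\lambda$, applied to $\la v,\xi\ra$, give
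\begin{equation}\label{e:ell}
\|\nabla^jv(x)\|\lesssim_j\lambda^j\sup_{B(x,1/\lambda)}\|v\|.
\end{equation}
For a representation $\rho$ and a vector-valued function $v$, we write $(\gamma\cdot v)(x)=\rho(\gamma)v(\gamma^{-1}x)$.

\subsection{The metric and the connecting geodesic}\label{s:metric}

In a tubular neighbourhood $\{|r|<r_N\}$ of $N$ we have $\met_0=dr^2+\cosh^2(r)\,\met_N$.

\begin{lem}\label{l:metric}
For every sufficiently small $r_*\in(0,\frac12)$ there is a smooth negatively curved metric $\met_1$ on $M$, at $C^1$-distance $O(r_*)$ from $\met_0$, such that
\begin{equation}\label{e:model}
\met_1=dr^2+\cosh^2(\eps r)\,\met_N\qquad\text{for }|r|\leq r_* .
\end{equation}
\end{lem}

\begin{proof}
We replace $\cosh r$ by an even function $f$ with $f(0)=1$, $f'(0)=0$ and, for $r\geq0$,
$$
f''=(1-\omega_0)\cosh r+\omega_0\,\eps^2\cosh(\eps r)+a_1\omega_1+a_2\omega_2 .
$$
Here $0\le\omega_0\le1$ equals $1$ on $[0,r_*]$ and vanishes beyond $2r_*$, and $\omega_1,\omega_2\geq0$ are fixed bump functions supported in disjoint subintervals of $(r_N/4,r_N/2)$. The conditions $\int_0^\infty(f''-\cosh r)\,dr=\int_0^\infty r(f''-\cosh r)\,dr=0$ determine $a_1,a_2=O(r_*)$, and ensure that $f=\cosh r$ for $r\geq r_N/2$. For small $r_*$ we have $f''>0$. The sectional curvatures of $dr^2+f^2\met_N$ lie between $-f''/f$ and $-(1+f'^2)/f^2$, so they are negative.
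\end{proof}

We work with $\met_1$ until \S\ref{s:eigen}, and call $\{|r|\leq r_*\}$ the \emph{collar}. Choose two lifts $N_1,N_2\subset\widetilde M$ of $N$, very far apart, with stabilizers $\Lambda_1,\Lambda_2\subset\Gamma$.

\begin{lem}\label{l:extend}
Let $\rho_1,\rho_2$ be unitary representations of $\Lambda_1,\Lambda_2$ on the same space $\C^d$. There is a unitary representation of $\Gamma$, on a space of dimension $O(d)$ containing $\C^d$, in which each $\Lambda_i$ preserves $\C^d$ and acts on it by $\rho_i$.
\end{lem}

\begin{proof}
Consider the Dirichlet domains of $\Lambda_1$ and $\Lambda_2$ in hyperbolic space, centred at the feet of the common perpendicular. As the planes are far apart, the complements of these domains are far apart too. By the Klein combination theorem \cite{Mas}, the group $H=\la\Lambda_1,\Lambda_2\ra$ is the free product $\Lambda_1*\Lambda_2$ and is geometrically finite, hence quasiconvex in $\Gamma$. In particular $\rho_1,\rho_2$ define a representation $\rho_H$ of $H$.

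By \cite{Ag,BW}, a finite index subgroup $\Gamma''$ of $\Gamma$ is the fundamental group of a compact special cube complex. By \cite[\S\S6--7]{HW}, every quasiconvex subgroup of $\Gamma''$ is a retract of a finite index subgroup of $\Gamma''$. So there is a retraction $\mathsf p:\Gamma'\to H'=H\cap\Gamma''$, with $\Gamma'\subset\Gamma''$ of finite index. Since $H\cap\Gamma'=H'$, the restriction to $H$ of $\Ind_{\Gamma'}^\Gamma(\rho_H\circ\mathsf p)$ contains $\Ind_{H'}^H(\rho_H|_{H'})$, which contains $\rho_H$.
\end{proof}

Let $r_i$ be the signed distance to $N_i$, counted positively on the side of the other plane. It is a convex function on that side. The two circles $\partial N_1,\partial N_2$ bound an annulus in the sphere at infinity. Choose $\xi_i\in\partial N_i$, fixed by no nontrivial element of $\Gamma$; this excludes countably many points. Let $\geo_\infty$ be the geodesic from $\xi_1$ to $\xi_2$. Along it, $r_1$ increases strictly from $0$ to $\infty$, and $r_2$ decreases strictly from $\infty$ to $0$.

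\begin{lem}\label{l:geod}
For all small $a>0$, there is a geodesic lying between $N_1$ and $N_2$, at distance exactly $a$ from each of them. It can be chosen so as to converge to $\geo_\infty$ when $a\to0$.
\end{lem}

\begin{proof}
Take disjoint arcs $s\in[0,1]\mapsto\xi_i(s)$, starting at $\xi_i$ and otherwise contained in the open annulus. Let $m_i(s_1,s_2)$ be the infimum of $r_i$ on the geodesic from $\xi_1(s_1)$ to $\xi_2(s_2)$. It vanishes if $s_i=0$. If $s_i>0$, then $r_i$ is convex and proper along the geodesic. Its minimum is positive, because a geodesic tangent to $N_i$ lies in $N_i$, and $m_i$ is continuous at such a point. It is also continuous at its zeros, being upper semicontinuous. For small $a$, the function $m_i-a$ is thus negative on $\{s_i=0\}$ and positive on $\{s_i=1\}$. The Poincar\'e--Miranda theorem gives a common zero of $m_1-a$ and $m_2-a$, and this zero tends to $(0,0)$ with $a$.
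\end{proof}

Let $\geo_\lambda$ be this geodesic, for $a$ defined by $\cosh(\eps a)=\tau_0/\lambda=1+\lambda^{-1/4}$. In the metric \eqref{e:model}, the $\met_N$-norm of the tangential part of the momentum is conserved (Clairaut's relation). For $\geo_\lambda$, it equals $\tau_0/\lambda$ in the collars of both $N_1$ and $N_2$.

\subsection{Cutting the surface}\label{s:cut}

Write $N=\Lambda\backslash\HH$, with $\Lambda\subset G=PSL_2(\R)$. Let $\Sigma\subset N$ be a nonseparating simple closed geodesic. Its lifts, the \emph{walls}, cut $\HH$ into closed convex \emph{tiles}, which are permuted transitively by $\Lambda$. Fix a tile $\cT$ and a point $o$ in its interior. The stabilizer $\Lambda_0$ of $\cT$ is a free group acting cocompactly on $\cT$. There is an element $t\in\Lambda$ such that $\ell=\cT\cap t\cT$ is a wall, and $\Lambda$ is the HNN extension
\begin{equation}\label{e:HNN}
\Lambda=\la\Lambda_0,t\mid t\alpha't^{-1}=\alpha\ra,
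\end{equation}
where $\alpha$ and $\alpha'$ generate the stabilizers of $\ell$ and $\ell'=t^{-1}\ell$. Every pair of adjacent tiles is a translate of $\{\cT,t\cT\}$. We want $\Lambda_0$ to be a very sparse subgroup.

\begin{lem}\label{l:thin}
For any $\delta>0$, one can choose $\Sigma$ so that there is an injective homomorphism $\iota:\Lambda_0\to SL_2(\Z)$ with $\|\iota(\gamma)\|\lesssim\e^{\delta\,d(o,\gamma o)}$.
\end{lem}

\begin{proof}
Start with any nonseparating $\Sigma_*$, with tile stabilizer $\Lambda_*$. Fix a free basis of $\Lambda_*$, with word length $|\cdot|$, and an embedding $\iota_*:\Lambda_*\to SL_2(\Z)$. Then $\log\|\iota_*(\gamma)\|=O(|\gamma|)$. Let $\mathsf A$ be a pseudo-Anosov map of $N$, and $\mathcal L$ its invariant measured lamination such that $i(\mathsf A\gamma,\mathcal L)=\mathsf k\,i(\gamma,\mathcal L)$ with $\mathsf k>1$, where $i$ is the intersection number.

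A complete geodesic which does not cross $\mathcal L$ is asymptotic to a half-leaf. Half-leaves are dense in $\mathcal L$, so this geodesic crosses $\Sigma_*$ (see \cite{CB}). Hence $i(\cdot,\mathcal L)+i(\cdot,\Sigma_*)$ is positive on nonzero geodesic currents. The intersection number is continuous, and the currents of length one form a compact set \cite{Bo}. It follows that this sum is comparable to the length. As $i(\gamma,\Sigma_*)=0$ for $\gamma\in\Lambda_*$, there are $c,c'>0$ such that, for all $m\geq0$ and all cyclically reduced $\gamma\in\Lambda_*$,
$$
\operatorname{length}(\mathsf A^m\gamma)\geq c\,i(\mathsf A^m\gamma,\mathcal L)=c\,\mathsf k^m\,i(\gamma,\mathcal L)\geq c'\,\mathsf k^m|\gamma| .
$$
Any reduced word becomes cyclically reduced after appending at most one letter. So $d(o,\mathsf A^m_*(\gamma)o)\geq c'\mathsf k^m|\gamma|-O_m(1)$ for all $\gamma\in\Lambda_*$. Take $m$ large, $\Sigma$ the geodesic isotopic to $\mathsf A^m\Sigma_*$, and $\iota=\iota_*\circ\mathsf A_*^{-m}$.
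\end{proof}

We fix $\Sigma$ as in the lemma, with $\delta=1/(6A)\leq1/40$. Counting integer matrices, we get
\begin{equation}\label{e:count}
\#\{\gamma\in\Lambda_0:\ d(z,\gamma o)\leq s\}\lesssim\e^{s/10}.
\end{equation}
This holds uniformly in $z\in\HH$: one may replace $z$ by its projection to $\cT$, and then bring it near $o$ by an element of $\Lambda_0$. The next lemma will keep the rank of our bundles under control.

\begin{lem}\label{l:quot}
There is a normal subgroup $\Lambda'\subset\Lambda_0$ of index $O(\lambda)$ such that:
\begin{enumerate}
\item $\alpha$ and $\alpha'$ have the same order $q$ in $\mathsf F=\Lambda_0/\Lambda'$;
\item if $\gamma\in\Lambda'$ and $d(\ell,\gamma\ell)\leq R$, then $\gamma\in\la\alpha^q\ra$, and likewise for $\ell'$ and $\alpha'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be an integer of the size of a large constant times $\e^{\delta R}=\lambda^{1/6}$, and $q=|SL_2(\Z/P\Z)|\leq P^3$. Since $\Sigma$ is nonseparating, there is a homomorphism $\Lambda\to\Z$ sending $\alpha$, hence also $\alpha'$, to $1$. Let $\Lambda'$ be the set of elements of $\Lambda_0$ on which this homomorphism vanishes modulo $q$ and $\iota$ is trivial modulo $P$. The index is at most $q^2=O(\lambda)$, and (1) holds.

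In (2), write $\gamma=\alpha^j\gamma_0\alpha^k$ with $d(o,\gamma_0o)\leq R+O(1)$. The matrix $\iota(\gamma_0)\iota(\alpha)-\iota(\alpha)\iota(\gamma_0)$ vanishes modulo $P$ and has entries $O(\e^{\delta R})$, so it is zero. Thus $\gamma_0$ preserves the axis $\ell$ of $\alpha$, and $\gamma\in\la\alpha\ra\cap\Lambda'=\la\alpha^q\ra$.
\end{proof}

\subsection{Gaussian beams and mirrors}\label{s:beam}

We use the classical construction of Gaussian beams \cite{Ral}. Along a compact geodesic segment, in an arbitrarily thin fixed tube, there is a function
$$
\beta=\e^{i\lambda\Phi}a\qquad\text{such that }(\Delta+\lambda^2)\beta\text{ is negligible in }C^\infty .
$$
The functions $\Phi$ and $a$ are bounded in $C^\infty$, and $a$ vanishes near the lateral boundary of the tube. The function $\Im\Phi$ is comparable to the squared distance to the geodesic. On the geodesic, $d\Phi$ is the unit covector and $|a|\gtrsim1$. All this is uniform for segments close to a given one.

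In the collar of $N_i$, the geodesic $\geo_\infty$ projects to a geodesic of $N_i$ with endpoint $\xi_i$. This geodesic is not a wall, by the choice of $\xi_i$. So we may choose $r_0\in(0,r_*)$ such that, for $i=1,2$, the point of $\geo_\infty$ where $r_i=r_0$ projects to the interior of a tile. Let $I\subset(0,r_*)$ be a short compact interval centred at $r_0$. Let $\beta$ be a Gaussian beam, in a thin tube, along the segment of $\geo_\lambda$ which goes from $\{r_1=r_0/2\}$ to $\{r_2=r_0/2\}$ and converges to the corresponding segment of $\geo_\infty$.

At each end we are then in the following situation, after replacing $\beta$ by $\bar\beta$ at the first end. The model space is
$$
\HH\times\R\ni x=(z,r),\qquad\text{with the metric }dr^2+\cosh^2(\eps r)\,dz^2,
$$
and $G$ acts on the first factor. On $\HH\times I$ we have a Gaussian beam with $\partial_r\Re\Phi<0$, along a geodesic with Clairaut constant $\tau_0/\lambda$. It is supported in $\mathcal B\times I$, where $\mathcal B$ is a closed disc of radius less than $1$, centred at $o$ and contained in the interior of $\cT$.

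\begin{prop}[The mirror]\label{p:mirror}
In this situation, there are a unitary representation $\rho$ of $\Lambda$ of dimension $O(\lambda^7)$, orthonormal vectors $\zeta^+,\zeta^-$, and a smooth $\rho$-equivariant function $u$ on $\HH\times[-\frac12,\frac12]$, such that:
\begin{enumerate}
\item $(\Delta+\lambda^2)u$ is uniformly small;
\item $u-\sum_{\gamma\in\Lambda}\gamma\cdot(\beta\zeta^++\bar\beta\zeta^-)$ is small in $C^1$, for $r$ in any compact subset of the interior of $I$;
\item $u$ is small in $C^1$, for $-r$ in any compact subset of the interior of $I$.
\end{enumerate}
\end{prop}

\subsection{Reflection of the beam in the model space}\label{s:barrier}

\subsubsection{Spectral multipliers}
We refer to \cite{He} for harmonic analysis on $\HH$. Let $D=(-\Delta_{\HH}-\frac14)^{1/2}$, and let
$$
\widehat b(\tau,\omega)=\int b(z)\,\e^{(\frac12-i\tau)\la z,\omega\ra}dz,\qquad\tau\geq0,\quad\omega\in\partial\HH,
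$$
be the Fourier--Helgason transform. The kernel of $m(D)$ at distance $d$ is
$$
\frac1{2\pi}\int_0^\infty m(\tau)\,\varphi_\tau(d)\,\tau\tanh(\pi\tau)\,d\tau .
$$
The spherical function has the form $\varphi_\tau(d)=\int_{-d}^d\e^{i\tau s}d\nu_d(s)$, where $\nu_d$ is a positive measure of mass $O(\Xi(d))$, and $\Xi(d)=(1+d)\e^{-d/2}$. Therefore
\begin{equation}\label{e:ker}
|m(D)(z,z')|\lesssim\Xi(d(z,z'))\int_0^\infty|m(\tau)|\,\tau\,d\tau .
\end{equation}

Fix cutoffs $0\leq\chi,\tilde\chi\leq1$ which are smooth compactly supported functions of $(\tau-\tau_0)/\lambda^{2/3}$. We take $\chi=1$ for $|\tau-\tau_0|\leq\lambda^{2/3}$, and $\tilde\chi=1$ on $\supp\chi$. We say that a multiplier is \emph{delayed} if it is supported in $\supp\tilde\chi$ and has the form $\e^{\pm i\Theta}m_0$, where $\Theta$ is real,
$$
\Theta'=L+O(1),\qquad\Theta^{(j+1)}=O(\lambda^{-j/4})\quad(j\geq1),\qquad m_0^{(j)}=O(\lambda^{A-j/4})\quad(j\geq0).
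$$
For $|s|\leq L/2$, each integration by parts with the phase $s\tau\pm\Theta$ gains $\lambda^{-1/4}$. Hence
\begin{equation}\label{e:delay}
\text{the kernel of a delayed multiplier is negligible at distances }d\leq L/2 .
\end{equation}

\subsubsection{The spectral density of the beam}
Normalize the Haar measure of $G$ by $\operatorname{vol}(\Lambda\backslash G)=1$. For a function $b$ on $\HH$ or on $\HH\times\R$, write $b_g=b\circ g^{-1}$. For $r\in I$, the kernel $\int_G\beta_g(z,r)\overline{\beta_g(z',r)}\,dg$ is a compactly supported function of $d(z,z')$. It is symmetric and Hermitian, hence real, so it does not change if $\beta$ is replaced by $\bar\beta$. It is the kernel of $p_r(D)$, where
$$
p_r(\tau)=c_N\int|\widehat\beta(r;\tau,\omega)|^2\,d\omega ,
$$
and $c_N>0$ comes from the normalization of the Haar measure. We put $b=\beta(\cdot,r_0)$ and $p=p_{r_0}$.

\begin{lem}\label{l:dens}
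For $r\in I$ and $|\tau-\tau_0|\geq\lambda^{3/5}$, we have $\widehat\beta(r;\tau,\omega)=O((\lambda+\tau)^{-\infty})$. Moreover, for every $j$,
$$
|p^{(j)}(\tau)|\lesssim\lambda^{-j/4}p(\tau)+O(\lambda^{-\infty}).
$$
\end{lem}

\begin{proof}
Place the origin at the point $z_0$ where the geodesic crosses the level $r$; this changes $\widehat\beta$ by a bounded factor, and does not change $p_r$. The crossing is transverse, so $\Im\Phi\asymp d(z,z_0)^2$ on this level. Also $\lambda\,d_z\Phi(z_0)=\tau_0\omega_0$ for a unit covector $\omega_0$. The region $d(z,z_0)\geq\lambda^{-9/20}$ has a negligible contribution. In its complement, the phase is nonstationary as soon as $|\tau\omega-\tau_0\omega_0|\geq\lambda^{3/5}$. For such $(\tau,\omega)$, integration by parts shows that $\widehat\beta$ and its $\tau$-derivatives are $O((\lambda+\tau)^{-\infty})$.

In the remaining range write $\tau=\tau_0+\sqrt\lambda\,X_1$, $\omega=\omega_0+X_2/\sqrt\lambda$ and $z=\exp_{z_0}(Y/\sqrt\lambda)$, so that $|X|\lesssim\lambda^{1/10}$. By Taylor's formula,
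$$
\lambda\Phi-\tau\la z,\omega\ra=\text{const}-X_1Y_1-\frac{\tau_0}\lambda X_2Y_2+\mathsf q(Y)+O\big(\lambda^{-1/2}(1+|X|+|Y|)^3\big),
$$
where the quadratic form $\mathsf q$ has uniformly positive imaginary part. We expand the remainder and the amplitude to order $m$, compute the Gaussian integral in $Y$, and integrate the squared modulus in $X_2$. This gives
$$
p(\tau)=c\,\lambda^{-5/2}\e^{-c'X_1^2}\Big(1+\sum_{k=1}^m\lambda^{-k/2}P_k(X_1)\Big)+O(\lambda^{-m/5}).
$$
Here $c,c'\asymp1$, the $P_k$ are polynomials of degree at most $3k$ with bounded coefficients, and the estimate of the remainder also holds for its $\tau$-derivatives. For $|X_1|\lesssim\lambda^{1/10}$ the bracket is $1+o(1)$, and each $\tau$-derivative of the main term gains $\lambda^{-1/2+1/10}$. Since $m$ is arbitrary, the lemma follows.
\end{proof}

\subsubsection{The radial equation}
If $D\mathsf f=\tau\mathsf f$, the function $\mathsf f(z)\,\mathsf y(r)/\cosh(\eps r)$ is annihilated by $\Delta+\lambda^2$ exactly when
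\begin{equation}\label{e:ode}
\mathsf y''+\mathcal V\,\mathsf y=0,\qquad\mathcal V(r)=\lambda^2-\eps^2-\frac{\tau^2+\frac14}{\cosh^2(\eps r)} .
\end{equation}
We then call $\mathsf y/\cosh(\eps r)$ a \emph{radial solution}. For $\tau\in\supp\tilde\chi$, this is a scattering problem at an energy slightly below the top of a barrier.

\begin{lem}\label{l:ode}
For $\tau\in\supp\tilde\chi$ there are a radial solution $E(r,\tau)$ and a real function $\theta(\tau)$ such that:
\begin{enumerate}
\item $E(r_0,\tau)=1$, and on $I$ we have $E=\e^{-i\lambda\Psi}a_1$, where $\Psi$ is real, $\partial_r\Psi\gtrsim1$, $|a_1|\asymp1$, and $\Psi,a_1$ are bounded in $C^\infty$ as functions of $(r,\tau/\lambda)$;
\item the real radial solution $\cE=\e^{i\theta}E+\e^{-i\theta}\bar E$ is $O(\lambda)$ for $|r|\leq1$, and negligible for $-r\in I$;
\item $2\theta'=L+O(1)$, and $\theta^{(j+1)}=O(\lambda^{-3j/4})$ for $j\geq1$.
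\end{enumerate}
\end{lem}

\begin{proof}
Define $k,\sigma>0$ by $\eps^2k^2=\lambda^2-\eps^2$ and $\eps^2(\sigma^2+\frac14)=\tau^2+\frac14$. Let $J$ be the solution of \eqref{e:ode} asymptotic to $\e^{i\eps kr}$ at $+\infty$. Since $\tau/\lambda\to1$, we have $\mathcal V\asymp\lambda^2$ on $[r_0/2,\infty)$, and $\mathcal V$ converges exponentially at infinity. On this half-line $J$ thus has a complete WKB expansion \cite[Ch.~10]{Ol}, smooth in the parameter $\tau/\lambda$. So (1) holds for
$$
E(r,\tau)=\frac{\cosh(\eps r_0)}{\cosh(\eps r)}\,\frac{\bar J(r)}{\bar J(r_0)} .
$$

Equation \eqref{e:ode} is the P\"oschl--Teller equation, which is solved by hypergeometric functions \cite[\S25, Problem~4]{LL}. One has $\mathsf y(r):=\bar J(r)+\mathsf RJ(r)=\mathsf TJ(-r)$, where, with $\EG$ denoting Euler's function,
$$
\mathsf R=\frac{\EG(ik)\,\EG(\frac12+i\sigma-ik)\,\EG(\frac12-i\sigma-ik)}{\EG(-ik)\,\EG(\frac12+i\sigma)\,\EG(\frac12-i\sigma)},\qquad|\mathsf T|^2=\frac{\sinh^2\pi k}{\sinh^2\pi k+\cosh^2\pi\sigma}=1-|\mathsf R|^2 .
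$$
As $\sigma-k\asymp\lambda^{3/4}$, the coefficient $\mathsf T$ is negligible. Define $\theta$ by $-2\theta=\arg\mathsf R+2\arg J(r_0)$. Stirling's formula gives
$$
\partial_\sigma\arg\mathsf R=\log\frac{\sigma-k}{\sigma+k}+o(1)=-\tfrac14\log\lambda+O(1),\qquad\partial_\sigma^{j+1}\arg\mathsf R=O(\lambda^{-3j/4}).
$$
Since $d\sigma/d\tau=1/\eps+O(\lambda^{-2})$ and $\partial_\tau^{j+1}\arg J(r_0)=O(\lambda^{-j})$, we get (3).

With this choice of $\theta$,
$$
\cE=\frac2{1+|\mathsf R|}\,\frac{\cosh(\eps r_0)}{\cosh(\eps r)}\,\Re\Big(\frac{\e^{i\theta}\,\mathsf y}{\bar J(r_0)}\Big),
$$
which is negligible for $-r\in I$. The quantity $|\mathsf y'|^2+\mathcal V|\mathsf y|^2$ is $O(\lambda^2)$ at $r=\pm1$. Its derivative is $\mathcal V'|\mathsf y|^2$, so it increases with $|r|$. Hence $\mathsf y'$ and $\mathsf y$ are $O(\lambda)$ on the two subintervals of $[-1,1]$ where $\mathcal V\geq0$. Between them $|\mathsf y|^2$ is convex, and (2) follows.
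\end{proof}

\subsubsection{The reflected beam}
We define an exact solution of $(\Delta+\lambda^2)\phi=0$ on the model space by
$$
\phi(\cdot,r)=\big(\chi\,\e^{-i\theta}\,\cE(r,\cdot)\big)(D)\,b=\big(\chi E+\chi\,\e^{-2i\theta}\bar E\big)(r,D)\,b .
$$
Applying \eqref{e:ker} to $\phi$ and to $\Delta_z\phi$, we get
\begin{equation}\label{e:phi}
|\phi(z,r)|+|\nabla_z\phi(z,r)|\lesssim\lambda^C\,\Xi(d(o,z)),\qquad|r|\leq1 .
\end{equation}

We claim that the first term of $\phi$ reproduces the beam:
\begin{equation}\label{e:match}
\widehat\beta(r;\tau,\omega)=\chi(\tau)E(r,\tau)\,\widehat b(\tau,\omega)+O((\lambda+\tau)^{-\infty}),\qquad r\in I .
\end{equation}
By Lemma~\ref{l:dens} we may assume that $\chi(\tau)=1$. As a function of $r$, the left side solves the radial equation up to a negligible error. So it equals $c_1E+c_2\bar E$, up to an error which is negligible in $C^1$. The coefficient $c_2$ is given by the Wronskian of $\widehat\beta$ and $E$. Averaging this Wronskian against a bump function of $r$, we obtain an oscillatory integral with phase $\lambda(\Phi-\Psi)$. It is negligible, because $\partial_r\Re(\Phi-\Psi)$ is negative and bounded away from zero. Taking $r=r_0$ then identifies $c_1$, and proves \eqref{e:match}.

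The multiplier $\chi\e^{-2i\theta}\bar E$ in the second term is delayed. By \eqref{e:ker}, \eqref{e:delay}, \eqref{e:match} and the inversion formula,
\begin{equation}\label{e:close}
|\phi-\beta|(z,r)\lesssim\Big(O(\lambda^{-\infty})+\lambda^C\,\mathbf 1_{d(o,z)\geq L/2-1}\Big)\,\Xi(d(o,z)),\qquad r\in I .
\end{equation}

\subsection{Construction of the mirror}\label{s:mirror}

We now prove Proposition~\ref{p:mirror}. We shall build a vector-valued solution above the tile $\cT$, and then glue its translates along the walls. Distances between points of $\HH\times\R$ refer to their projections to $\HH$. Let
$$
\cO=\{(z,r):\ d(z,\cT)\leq3,\ |r|\leq1\}.
$$
Fix a Lipschitz function $W:\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
$$
w(g)=W\big(d(go,\cT)-R\big),\qquad g\in G .
$$
This weight is left $\Lambda_0$-invariant.

Choose a bounded fundamental domain for $\Lambda_0$ in $\cT$. We divide $\supp w$ into \emph{cells}, indexed by $\gamma\in\Lambda_0$ and by integers $0\leq j\leq R+1$. The cell $(\gamma,j)$ consists of those $g$ for which $go$ projects to the $\gamma$-translate of the fundamental domain, and $j\leq d(go,\cT)<j+1$. It has volume $O(\e^j)$, and contains $O(\e^j)$ elements of $\Lambda$. By the convexity of $\cT$, we have on this cell
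\begin{equation}\label{e:cell}
d(x,go)=d(x,\gamma o)+j+O(1),\qquad x\in\cO .
\end{equation}
For any $z\in\HH$, the set $\{g\in\supp w:d(z,go)\leq s\}$ has volume $O(\e^{R+s/10})$. This follows from \eqref{e:count}, since the projection to $\cT$ is $1$-Lipschitz. Consequently, uniformly in $z$,
\begin{equation}\label{e:tail}
\begin{gathered}
\int_Gw(g)\,\Xi(d(z,go))\,dg\lesssim\e^R,\\
\int_{d(z,go)\geq L/2-2}w(g)\,\Xi(d(z,go))\,dg\lesssim\e^{R-L/6}=\e^{-4R}.
\end{gathered}
\end{equation}
The same bounds hold for the corresponding sums over $\Lambda$.

\subsubsection{Step 1: a positive kernel}
Let $Y=\Lambda'\backslash\HH$, with $\Lambda'$ as in Lemma~\ref{l:quot}. We denote by $\sharp$ the periodization of a function under $\Lambda'$. By \eqref{e:count}, the critical exponent of $\Lambda'$ is less than $\frac12$. So the spectrum of $-\Delta_Y$ lies in $[\frac14,\infty)$, and the kernels of our multipliers on $Y$ are the periodizations of their kernels on $\HH$. The series converge by \eqref{e:ker}.

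Put $\varrho=\e^{-R}=\lambda^{-A}$ and $\tilde p=p+\varrho$. Define $S=(\tilde\chi\,\tilde p^{-1/2}\e^{-i\theta})(D)$ on $L^2(Y)$, and two operators from $L^2(\Lambda'\backslash G)$ to $L^2(Y)$:
$$
T_1\xi=S\int_{\Lambda'\backslash G}\sqrt{w(g)}\,\xi(g)\,b_g^\sharp\,dg,\qquad T_2\xi=S^*\int_{\Lambda'\backslash G}\sqrt{w(g)}\,\xi(g)\,\bar b_g^\sharp\,dg .
$$
They describe the waves which enter the collar near $\cT$, and those which leave it near $\cT$. The delay makes these two families almost orthogonal.

\begin{lem}\label{l:pos}
For large $\lambda$, the operator $Q=1+\varrho-T_1T_1^*-T_2T_2^*$ is nonnegative.
\end{lem}

\begin{proof}
By unfolding, the integral over $\Lambda'\backslash G$ of the rank one operators $\la\cdot,b_g^\sharp\ra b_g^\sharp$ is $p(D)$, and the same holds with $\bar b$. As $w\leq1$, we get $T_iT_i^*\leq(\tilde\chi^2p/\tilde p)(D)\leq1$. The norm of $T_1T_1^*+T_2T_2^*$ equals that of the matrix $(T_i^*T_j)_{i,j}$, so it is at most $1+\|T_1^*T_2\|$.

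By Lemmas~\ref{l:dens} and~\ref{l:ode}, the multiplier $m=\tilde\chi^2\tilde p^{-1}\e^{2i\theta}$ is delayed. The kernel of $T_1^*T_2$ is
$$
\sqrt{w(g)w(g')}\ \sum_{\gamma\in\Lambda'}\la m(D)\,\bar b_{\gamma g'},b_g\ra_{L^2(\HH)} .
$$
Let $d=d(go,\gamma g'o)$. The scalar product is negligible if $d\leq L/2-2$, and is always $O(\lambda^C\e^R\,\Xi(d))$. Schur's test and \eqref{e:tail} give $\|T_1^*T_2\|\lesssim\lambda^C\e^{-3R}$, which is less than $\varrho$ when $A$ is large.
\end{proof}

For $x=(z,r)$, let $k_x\in L^2(Y)$ be the kernel of $(\chi\,\tilde p^{1/2}\cE(r,\cdot))(D)$, with one variable set equal to $z$. It is real, and
$$
\la Sb_g^\sharp,k_x\ra=\phi_g^\sharp(x),\qquad\la S^*\bar b_g^\sharp,k_x\ra=\overline{\phi_g^\sharp(x)} .
$$
Define a function $v=(v^+,v^-,v^0)$, with values in $\ell^2(\Lambda'\backslash\Lambda)\oplus\ell^2(\Lambda'\backslash\Lambda)\oplus L^2(Y)$, by
$$
v^+(x)=\big(\sqrt{w(\gamma)}\,\phi_\gamma^\sharp(x)\big)_\gamma,\qquad v^-(x)=\overline{v^+(x)},\qquad v^0(x)=Q^{1/2}k_x .
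$$
It solves $(\Delta+\lambda^2)v=0$. The finite group $\mathsf F=\Lambda_0/\Lambda'$ acts on this Hilbert space by left translations, and commutes with $Q$. Calling this action $\pi$, we have $v(\gamma x)=\pi(\gamma)v(x)$ for $\gamma\in\Lambda_0$.

We now compute the Gram kernel of $v$. For a function $h$ on $G$ put
$$
\cD(h)=\sum_{\gamma\in\Lambda}h(\gamma)-\int_Gh(g)\,dg,
$$
and let $F_{x,y}(g)=2\Re\big(\phi_g(x)\overline{\phi_g(y)}\big)$. Let $\cK_0((z,r),(z',r'))$ be the kernel on $\HH$ of the multiplier $(1+\varrho)\chi^2\tilde p\,\cE(r,\cdot)\cE(r',\cdot)$; it is $G$-invariant. Unfolding gives
\begin{equation}\label{e:gram}
\la v(x),v(y)\ra=\sum_{\gamma\in\Lambda'}\cK(x,\gamma y),\qquad\text{where }\ \cK(x,y)=\cK_0(x,y)+\cD(wF_{x,y}).
\end{equation}

For $x,y\in\cO$, we estimate the sum and the integral of $w|F_{x,y}|$ cell by cell. By \eqref{e:phi}, \eqref{e:cell} and the inequality $\Xi(s+j)\leq\Xi(s)\Xi(j)$, both are
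\begin{equation}\label{e:cells}
\lesssim\lambda^C\sum_{j\leq R+1}\e^j\,\Xi(j)^2\sum_{\gamma\in\Lambda_0}\Xi(d(x,\gamma o))\,\Xi(d(y,\gamma o)).
\end{equation}
The sum over $j$ is $O(R^3)$. The last summand is $\lesssim\e^{-d(x,y)/4}\,\e^{-d(x,\gamma o)/5}$. Using \eqref{e:count}, and \eqref{e:ker} for $\cK_0$, we conclude that
\begin{equation}\label{e:decay}
|\cK(x,y)|\lesssim\lambda^C\e^{-d(x,y)/4},\qquad\|v(x)\|\lesssim\lambda^C,\qquad x,y\in\cO .
\end{equation}

\subsubsection{Step 2: the values of $v$ on the two sides}
Let $\zeta^+$ and $\zeta^-$ be the basis vectors of the two copies of $\ell^2(\Lambda'\backslash\Lambda)$ attached to the trivial coset. Let $\cT^+$ be a thin tubular neighbourhood of $\cT$, which meets no disc $\gamma\mathcal B$ with $\gamma\notin\Lambda_0$. We take it so thin that two of its translates can only meet if the tiles are equal or adjacent, and then only within distance $1$ of the common wall.

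\begin{lem}\label{l:bdry}
Let $x=(z,r)$ with $z\in\cT^+$. If $-r\in I$, then $v(x)$ is negligible. If $r\in I$, then
$$
v(x)-\sum_{\gamma\in\Lambda_0}\pi(\gamma)\big(\beta_\gamma(x)\zeta^++\overline{\beta_\gamma(x)}\zeta^-\big)\quad\text{is small.}
$$
\end{lem}

\begin{proof}
The first statement follows from Lemma~\ref{l:ode}(2), \eqref{e:ker} and \eqref{e:tail}. Let $r\in I$. By \eqref{e:close} and \eqref{e:tail},
\begin{equation}\label{e:L1}
\sum_{\gamma\in\Lambda}w(\gamma)|\phi_\gamma-\beta_\gamma|(x)+\int_Gw(g)|\phi_g-\beta_g|(x)\,dg\quad\text{is small.}
\end{equation}
Moreover $w(g)=1$ whenever $\beta_g(x)\neq0$. This takes care of $v^\pm$. It remains to show that
$$
\|v^0(x)\|^2=(1+\varrho)\|k_x\|^2-2\int_{\Lambda'\backslash G}w(g)\,|\phi_g^\sharp(x)|^2\,dg
$$
is small. By \eqref{e:count} and \eqref{e:phi}, we have $|\phi_g^\sharp(x)|+|\beta_g^\sharp(x)|\lesssim\lambda^C$ for all $g$. So \eqref{e:L1} allows us to replace the last integral by $\int_{\Lambda'\backslash G}|\beta_g^\sharp(x)|^2dg$. This is the value at $(z,z)$ of the kernel of $p_r(D)$ on $Y$.

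Similarly, $(1+\varrho)\|k_x\|^2$ is the value at $(z,z)$ of the kernel on $Y$ of the multiplier
$$
(1+\varrho)\chi^2\tilde p\,\cE^2=2\chi^2p\,|E|^2+2\chi^2p\,\Re(\e^{2i\theta}E^2)+O(\varrho)\chi^2 .
$$
By \eqref{e:match}, the first term is $2p_r+O((\lambda+\tau)^{-\infty})$. The second is a sum of two delayed multipliers. By \eqref{e:ker}, \eqref{e:delay} and \eqref{e:count}, all the contributions other than that of $2p_r$ are small, and the two main terms cancel.
\end{proof}

\subsubsection{Step 3: almost invariance across a wall}
This is the step which uses the chaotic dynamics on $N$. Let
$$
\cS=\{(z,r):\ d(z,\ell)\leq2,\ |r|\leq\tfrac34\},\qquad v'(x)=v(t^{-1}x).
$$
Both $\cS$ and $t^{-1}\cS$ are contained in $\cO$.

\begin{lem}\label{l:wall}
The difference $\la v(x),v(y)\ra-\la v'(x),v'(y)\ra$ is small, uniformly for $x,y\in\cS$.
\end{lem}

\begin{proof}
Put $\cK'(x,y)=\cK(t^{-1}x,t^{-1}y)$ and $w'(g)=w(t^{-1}g)$. Thus $w'$ is the weight attached to the tile $t\cT$. Since $\cK_0$ and $\cD$ are invariant under $\Lambda$,
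$$
\cK(x,y)-\cK'(x,y)=\cD\big((w-w')F_{x,y}\big).
$$
We first show that this is small. Let $\eta>0$ be a number depending only on $N$, to be chosen. If $d(x,y)\geq\eta R$, both kernels are small by \eqref{e:decay}. So assume that $d(x,y)\leq\eta R$. Both kernels are invariant under $\alpha$, so we may also assume that $x$ is at bounded distance from a fixed point $o'\in\ell$.

Let $w_1(g)=W(d(o',go)-(1+\eta)R)$. By \eqref{e:cell}, the cells which meet the support of $(1-w_1)w$ have $d(x,\gamma o)\geq\eta R-O(1)$. Their contribution to \eqref{e:cells} is $O(\lambda^C\e^{-\eta R/4})$. The same holds for $w'$. We are left with
$$
h=w_1\,(w-w')\,F_{x,y},
$$
which is supported in the shell $R\leq d(o',go)\leq(1+\eta)R+1$. By \eqref{e:phi}, $|h|\lesssim\lambda^C\e^{-R+\eta R}$. We claim that if $g_1,g_2\in G$ are within distance $\nu\leq\e^{-\eta R}$ of the identity, then
\begin{equation}\label{e:lip}
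|h(g_1gg_2)-h(g)|\lesssim\nu\,\lambda^C\e^{-R+2\eta R}.
\end{equation}

Right multiplication by $g_2$ moves $go$ by $O(\nu)$. It also replaces $b$ by $b_{g_2}$, which changes $\phi$ by $O(\nu\lambda^C\Xi)$, in view of \eqref{e:ker}. Left multiplication by $g_1$ amounts to moving $x,y,o'$ and the two tiles by $g_1^{-1}$. Now, near the shell, the weights $w$ and $w'$ do not change if the tiles are replaced by their intersections with a ball of centre $o'$ and radius $\eta R+c$, for $c$ a large constant. Indeed, suppose that the projection of $go$ to one of the tiles lies outside this ball. By \eqref{e:cell}, the segment from $o'$ to the projection leaves the ball at distance less than $R$ from $go$, so the weight equals $1$ with either definition. The points of this ball, as well as $x$ and $y$, are moved by $O(\nu\e^{\eta R})$. With \eqref{e:phi}, this proves \eqref{e:lip}.

Let $\omega$ be a smooth probability density on $G$, supported within $\nu$ of the identity, with derivatives of order $j$ of size $O(\nu^{-3-j})$. Let $\omega^\Lambda$ be its periodization on $\Lambda\backslash G$. Unfolding gives
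$$
\iint\omega(g_1)\,\omega(g_2)\sum_{\gamma\in\Lambda}h(g_1^{-1}\gamma g_2)\,dg_1\,dg_2=\int_Gh(g)\Big(\int_{\Lambda\backslash G}\omega^\Lambda(g')\,\omega^\Lambda(g'g)\,dg'\Big)dg .
$$
The geodesic flow of $N$ is exponentially mixing \cite{Rat}. By the Cartan decomposition, the inner integral on the right is therefore $1+O(\nu^{-C_0}\e^{-\kappa_0d(o,go)})$, where $C_0,\kappa_0>0$ depend only on $N$. A unit neighbourhood of the shell has volume $O(\e^{(1+\eta)R})$, and contains $O(\e^{(1+\eta)R})$ lattice points. Applying \eqref{e:lip} on the left, we obtain
$$
|\cD(h)|\lesssim\lambda^C\e^{3\eta R}\big(\nu+\nu^{-C_0}\e^{-\kappa_0R}\big).
$$
Choose $\eta=\kappa_0/(4C_0+4)$ and $\nu=\e^{-4\eta R}$. Then $\cD(h)$ is small, and so is $\cK-\cK'$ on $\cS\times\cS$.

Finally we periodize. In the sum \eqref{e:gram} for $\la v(x),v(y)\ra$, the terms with $\gamma\notin\la\alpha^q\ra$ have $d(x,\gamma y)\geq R-4$, by Lemma~\ref{l:quot}. Their total is small by \eqref{e:decay} and \eqref{e:count}. The same applies to $v'$, with $\ell'$ and $\alpha'=t^{-1}\alpha t$. Up to a small error, the difference in the lemma is thus
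$$
\sum_{j\in\Z}(\cK-\cK')(x,\alpha^{qj}y).
$$
There are $O(R)$ terms with $d(x,\alpha^{qj}y)\leq R$, and each of them is small. The others have a small sum by \eqref{e:decay}.
\end{proof}

\subsubsection{Step 4: reduction to finite rank}
The set $\{d(z,\cT)\leq2,\ |r|\leq\frac34\}$ has a compact fundamental set for $\Lambda_0$. Choose in the latter a $\lambda^{-2}$-dense subset of $O(\lambda^6)$ points. At each of them, take the Taylor coefficients of $v$ of order at most $A$. Let $\cH_0$ be the span of the $\mathsf F$-orbits of these vectors and of $\zeta^\pm$. By \eqref{e:ell} and \eqref{e:decay}, $v(x)$ is within $O(\lambda^{C-A})$ of $\cH_0$ on the whole set.

We replace $v$ by its orthogonal projection to $\cH_0$. It is still an equivariant exact solution, and Lemmas~\ref{l:bdry} and~\ref{l:wall} remain true. A representation of $\mathsf F$ generated by $O(\lambda^6)$ vectors embeds in a sum of $O(\lambda^6)$ copies of the regular representation. After enlarging $\cH_0$, we may thus assume that it is such a sum, with $\dim\cH_0=O(\lambda^7)$.

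\subsubsection{Step 5: gluing}
The functions $v$ and $v'$ descend to $\cS_q=\la\alpha^q\ra\backslash\cS$, which has volume $O(\lambda)$. Define $T,T':L^2(\cS_q)\to\cH_0$ by $T\xi=\int\xi v$ and $T'\xi=\int\xi v'$. They intertwine the translation by $\alpha$ with $\pi(\alpha)$ and $\pi(\alpha')$ respectively. By Lemma~\ref{l:wall}, $\|T^*T-T'^*T'\|$ is small. Hence so is
$$
\big\|\,|T|-|T'|\,\big\|\leq\|T^*T-T'^*T'\|^{1/2}.
$$
Write the polar decompositions $T=U|T|$ and $T'=U'|T'|$, and put $V_0=UU'^*$. This is a contraction of $\cH_0$ with $V_0\pi(\alpha')=\pi(\alpha)V_0$. The operator $V_0T'-T=U(|T'|-|T|)$ has small norm. So for every unit vector $\zeta$, the scalar solution $\la V_0v'-v,\zeta\ra$ is small in $L^2(\cS_q)$. By elliptic regularity, $V_0v'-v$ is uniformly small away from the boundary of $\cS$.

We now make $V_0$ unitary. Since $\alpha$ and $\alpha'$ have the same order in $\mathsf F$, and $\pi$ is a multiple of the regular representation, there is a unitary $V_1$ with $V_1\pi(\alpha')=\pi(\alpha)V_1$. On $\cH=\cH_0\oplus\cH_0$, the operator
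$$
V=\begin{pmatrix}1&0\\0&V_1\end{pmatrix}\begin{pmatrix}V_0&(1-V_0V_0^*)^{1/2}\\(1-V_0^*V_0)^{1/2}&-V_0^*\end{pmatrix}\begin{pmatrix}1&0\\0&V_1\end{pmatrix}
$$
is unitary, and conjugates $(\pi\oplus\pi)(\alpha')$ to $(\pi\oplus\pi)(\alpha)$. By \eqref{e:HNN}, we obtain a unitary representation of $\Lambda$ on $\cH$ by setting
$$
\rho|_{\Lambda_0}=\pi\oplus\pi,\qquad\rho(t)=V .
$$
We regard $v$, $v'$ and $\zeta^\pm$ as lying in the first summand. The second component of $Vv'$ has squared norm $\|v'\|^2-\|V_0v'\|^2$. This is small, since both terms are close to $\|v\|^2$. Therefore $t\cdot v-v=Vv'-v$ is small on $\{d(z,\ell)\leq1,\ |r|\leq\frac12\}$, and so is its gradient by \eqref{e:ell}.

Let $\vartheta$ be a smooth $\Lambda_0$-invariant function on $\HH$, supported in $\cT^+$, whose translates under $\Lambda/\Lambda_0$ form a partition of unity. The function
$$
u=\sum_{\gamma\in\Lambda/\Lambda_0}\gamma\cdot(\vartheta v)
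$$
is $\rho$-equivariant. It is an exact solution away from the overlaps. Near $\ell$ it equals $v+(1-\vartheta)(t\cdot v-v)$, and every wall is a translate of $\ell$. This proves statement (1) of Proposition~\ref{p:mirror}. Statements (2) and (3) hold in the uniform norm by Lemma~\ref{l:bdry} and equivariance. The functions which appear in them solve the equation up to a small error, so elliptic regularity gives the $C^1$ bounds. The proposition is proved. \hfill$\square$

\begin{rem}
Two features of the geometry were essential. Lemma~\ref{l:wall} needs the geodesic flow of $N$ to be mixing, which would be false if $N$ were a closed geodesic in a surface. Lemma~\ref{l:pos} needs the delay $L$ to be much longer than the mixing time $R$, which forces $\eps$ to be small. The metric is therefore far from being pinched.
\end{rem}

\subsection{A quasimode between two mirrors}\label{s:quasi}

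We apply Proposition~\ref{p:mirror} at both ends of the beam $\beta$ of \S\ref{s:beam}. We get representations $\rho_i$ of $\Lambda_i$, and equivariant functions $u^{(i)}$ on the collars of $N_i$. After adding trivial summands, the two representations have the same dimension. We identify their spaces by a unitary map, so that the two vector-valued beams which appear in statement (2) become the same function
$$
B=\beta\zeta^++\bar\beta\zeta^- .
$$
Lemma~\ref{l:extend} then provides a unitary representation $\rho$ of $\Gamma$, of dimension $O(\lambda^7)$, which contains both.

Let $\psi\in C_c^\infty(-r_*,r_*)$ be even, equal to $1$ near $0$, with $\psi'$ supported in the interior of $I\cup(-I)$. Put $\psi_i=\psi(r_i)$ and $\psi_0=1-\psi_1-\psi_2$. The function $\psi_0B$ vanishes near both ends of the tube, so it is smooth and compactly supported in $\widetilde M$. The locally finite sum
$$
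U_\lambda=\sum_{\gamma\in\Gamma}\gamma\cdot(\psi_0B)+\sum_{i=1,2}\ \sum_{\gamma\in\Gamma/\Lambda_i}\gamma\cdot(\psi_iu^{(i)})
$$
is a smooth section of the flat bundle defined by $\rho$. Up to a small error,
$$
(\Delta+\lambda^2)U_\lambda=\sum_{i=1,2}\ \sum_{\gamma\in\Gamma/\Lambda_i}\gamma\cdot[\Delta,\psi_i]\Big(u^{(i)}-\sum_{\gamma'\in\Lambda_i}\gamma'\cdot B\Big),
$$
and this is small by statements (2) and (3) of Proposition~\ref{p:mirror}.

We also need a lower bound on $U_\lambda$. For $\gamma\neq1$ the geodesics $\gamma\geo_\infty$ and $\geo_\infty$ are distinct, by the choice of $\xi_1,\xi_2$, so they meet in at most one point. Hence we can choose a point of $\geo_\infty$ with $\max I<r_1<r_*$ which lies on no other translate. Near this point, $U_\lambda=B$ up to a negligible error. Since $|B|\gtrsim1$ within distance $1/\lambda$ of $\geo_\lambda$, we get $\|U_\lambda\|_{L^2(M)}\gtrsim\lambda^{-3/2}$.

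We now fix $A$ so large that, for large $\lambda$,
\begin{equation}\label{e:quasi}
\|(\Delta_{\met_1}+\lambda^2)U_\lambda\|_{L^2(M)}\leq\lambda^{-2K-13}\,\|U_\lambda\|_{L^2(M)} .
\end{equation}
The exponent $7$ in the bound on the rank does not depend on this choice. This is what makes the next step possible.

\subsection{From quasimodes to eigenfunctions}\label{s:eigen}

From now on $\lambda=n$ is an integer, and $\rho_n$ is the representation just constructed. Let $Z\subset M$ be the union of the collar and of the image of $\geo_\infty$. Only a compact segment of this geodesic lies outside the collar. Since $\geo_n\to\geo_\infty$, there are numbers $\eta_n\to0$ such that $U_n$ is negligible in $C^2$ outside the $\eta_n$-neighbourhood $Z_n$ of $Z$.

Choose a smooth function $\varphi_0\geq0$ with zero set $Z$, such that $\varphi_0\leq1/n$ on $Z_n$ for all $n$. It can be taken to be a series of bump functions supported in $M\setminus Z$, with sufficiently small coefficients, because each support meets only finitely many $Z_n$. Put
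$$
\varphi=\e^{-1/\varphi_0},\qquad\met^s=\e^{2s\varphi}\met_1,\qquad0\leq s\leq s_0,
$$
where $s_0>0$ is so small that these metrics are negatively curved and as close to $\met_1$ as we wish. They agree with $\met_1$ to infinite order on $Z$. In particular $N$ remains totally geodesic, and $\geo_\infty$ remains a geodesic.

The function $\varphi$ is negligible in $C^1(Z_n)$. So $(\Delta_{\met^s}-\Delta_{\met_1})U_n$ is negligible, uniformly in $s$. By \eqref{e:quasi}, for all large $n$ and \emph{all} $s$, the operator $-\Delta_{\met^s}$ on the bundle defined by $\rho_n$ has an eigenvalue in
$$
\mathcal J_n=[\,n^2-n^{-2K-12},\ n^2+n^{-2K-12}\,].
$$

For fixed $n$, the eigenvalues $\mathsf E_j(s)$ and an orthonormal basis of eigenfunctions $f_j(s)$ can be chosen analytic in $s$ \cite[Ch.~VII]{Ka}. In dimension three, the variation formula reads
$$
-\mathsf E_j'=\int\varphi\,\big(3\mathsf E_j|f_j|^2-|\nabla f_j|^2\big)=\int\big(2\mathsf E_j\varphi-\tfrac12\Delta\varphi\big)|f_j|^2,
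$$
all quantities being computed for $\met^s$.

The first expression shows that $|\mathsf E_j'|\lesssim\mathsf E_j$. So a branch which meets $\mathcal J_n$ has $\mathsf E_j(0)\lesssim n^2$. By Neumann bracketing on a fixed triangulation, over whose simplices the bundle is trivial, the number of such branches is $O(n^3\dim\rho_n)=O(n^{10})$.

In the second expression, $|\Delta\varphi|\lesssim\varphi_0^{-4}\varphi$. This is $O(n\varphi)$ where $\varphi_0\geq n^{-1/4}$, and negligible elsewhere. Writing $m_j(s)=\int\varphi|f_j(s)|^2$, we thus have
$$
m_j(s)\leq-\mathsf E_j'(s)+O(n^{-\infty})\qquad\text{whenever }\mathsf E_j(s)\in\mathcal J_n .
$$
The integral in $s$ of $-\mathsf E_j'\,\mathbf 1_{\mathcal J_n}(\mathsf E_j)$ is at most the length of $\mathcal J_n$. Summing over the branches,
$$
\int_0^{s_0}\sum_{j:\ \mathsf E_j(s)\in\mathcal J_n}m_j(s)\,ds\lesssim n^{10}\,n^{-2K-12}.
$$
So the set of $s$ for which the integrand exceeds $n^{-2K}$ has measure $O(n^{-2})$. By the Borel--Cantelli lemma, almost every $s$ belongs to only finitely many of these sets.

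Fix such an $s$ and let $\met=\met^s$. For large $n$, let $u_n$ be one of the $f_j(s)$ whose eigenvalue $\lambda_n^2$ lies in $\mathcal J_n$. Then $|\lambda_n-n|\leq n^{-K}$, and
$$
\int_M\varphi\,|u_n|^2\leq n^{-2K}.
$$
Since $\varphi>0$ outside $Z$, this proves statement (2) of Theorem~\ref{t:main}.

Finally, let $\mu$ be a semiclassical measure of $(u_n)$. By Proposition~\ref{p:inv} and statement (2), every geodesic in the support of $\mu$ stays in $Z$. If such a geodesic stays in the collar, the convex function $|r|$ is bounded along it, hence constant, and \eqref{e:model} forces $r=0$. If it leaves the collar, it shares an arc with the image of $\geo_\infty$, so it coincides with it up to orientation. The two corresponding orbits are not periodic, so they have measure zero for any invariant probability. Hence $\mu(S^*N)=1$, which proves statement (1). \hfill$\square$

\begin{thebibliography}{99}

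\bibitem{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{An} N. Anantharaman, \emph{Entropy and the localization of eigenfunctions}, Ann. of Math. \textbf{168} (2008), 435--475.

\bibitem{AKN} N. Anantharaman, H. Koch, S. Nonnenmacher, \emph{Entropy of eigenfunctions}, arXiv:0704.1564.

\bibitem{AN} N. Anantharaman, S. Nonnenmacher, \emph{Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold}, Ann. Inst. Fourier \textbf{57} (2007), 2465--2523.

\bibitem{ADM} J. Athreya, S. Dyatlov, N. Miller, \emph{Semiclassical measures for complex hyperbolic quotients}, arXiv:2402.06477.

\bibitem{BW} N. Bergeron, D. Wise, \emph{A boundary criterion for cubulation}, Amer. J. Math. \textbf{134} (2012), 843--859.

\bibitem{Bo} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

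\bibitem{CB} A. Casson, S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.

\bibitem{CL} M. Ceki\'c, T. Lefeuvre, \emph{Semiclassical analysis on principal bundles}, arXiv:2405.14846.

\bibitem{DJ} S. Dyatlov, L. Jin, \emph{Semiclassical measures on hyperbolic surfaces have full support}, Acta Math. \textbf{220} (2018), 297--339.

\bibitem{DJN} S. Dyatlov, L. Jin, S. Nonnenmacher, \emph{Control of eigenfunctions on surfaces of variable curvature}, J. Amer. Math. Soc. \textbf{35} (2022), 361--465.

\bibitem{EM} A. Eskin, C. McMullen, \emph{Mixing, counting, and equidistribution in Lie groups}, Duke Math. J. \textbf{71} (1993), 181--209.

\bibitem{ES} S. Eswarathasan, L. Silberman, \emph{Scarring of quasimodes on hyperbolic manifolds}, arXiv:1609.04912.

\bibitem{FND} F. Faure, S. Nonnenmacher, S. De Bi\`evre, \emph{Scarred eigenstates for quantum cat maps of minimal periods}, Comm. Math. Phys. \textbf{239} (2003), 449--492.

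\bibitem{FGW} X. Fu, Y. Gong, Y. Wang, \emph{Observability and semiclassical control for Schr\"odinger equations on non-compact hyperbolic surfaces}, arXiv:2602.14316.

\bibitem{GS} S. Ganguly, N. Srivastava, \emph{On non-localization of eigenvectors of high girth graphs}, Int. Math. Res. Not. (2021).

\bibitem{HW} F. Haglund, D. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Ha} A. Hassell, \emph{Ergodic billiards that are not quantum unique ergodic}, with an appendix by A. Hassell and L. Hillairet, Ann. of Math. \textbf{171} (2010), 605--618.

\bibitem{He} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{JM} D. Johnson, J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete groups in geometry and analysis, Birkh\"auser, 1987, 48--106.

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

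\bibitem{Ke} D. Kelmer, \emph{Arithmetic quantum unique ergodicity for symplectic linear maps of the multidimensional torus}, Ann. of Math. \textbf{171} (2010), 815--879.

\bibitem{KM} E. Kim, N. Miller, \emph{Semiclassical measures on hyperbolic manifolds}, arXiv:2503.01528.

\bibitem{LL} L. Landau, E. Lifshitz, \emph{Quantum mechanics: non-relativistic theory}, 3rd ed., Pergamon, 1977.

\bibitem{Li} E. Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. \textbf{163} (2006), 165--219.

\bibitem{MM} M. Ma, Q. Ma, \emph{Semiclassical analysis, geometric representation and quantum ergodicity}, Comm. Math. Phys. (2024).

\bibitem{Ma} Q. Ma, \emph{Arithmetic unique ergodicity for flat vector bundles}, arXiv:2411.12302.

\bibitem{Mas} B. Maskit, \emph{Kleinian groups}, Springer, 1988.

\bibitem{No} S. Nonnenmacher, \emph{Quantum ergodicity and semiclassical measures: mathematical results}, arXiv:2606.12098.

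\bibitem{Ol} F. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem{Ral} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, in Studies in partial differential equations, MAA Stud. Math. \textbf{23} (1982), 206--248.

\bibitem{Rat} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 267--288.

\bibitem{Ri} G. Rivi\`ere, \emph{Entropy of semiclassical measures in dimension 2}, Duke Math. J. \textbf{155} (2010), 271--335.

\bibitem{RS} Z. Rudnick, P. Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.

\bibitem{Uh} A. Uhlmann, \emph{The ``transition probability'' in the state space of a $*$-algebra}, Rep. Math. Phys. \textbf{9} (1976), 273--279.

\end{thebibliography}

\end{document}
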